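\documentclass{amsart}
\usepackage{amssymb}

\def\Q{{\mathbf Q}}
\def\Z{{\mathbf Z}}
\def\F{{\mathbf F}}
\def\R{{\mathfrak R}}
\def\g{{\mathfrak g}}
\def\spl{{\mathfrak{sp}}}
\def\Sm{{\mathbf S}_m}
\def\Gal{\mathrm{Gal}}
\def\Perm{\mathrm{Perm}}
\def\Alt{\mathrm{Alt}}
\def\End{\mathrm{End}}
\def\Aut{\mathrm{Aut}}
\def\Sp{\mathrm{Sp}}
\def\GSp{\mathrm{GSp}}
\def\PSL{\mathrm{PSL}}
\def\Spec{\mathrm{Spec}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Hyperelliptic jacobians and primitive permutation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Zarhin \cite{Z1} discovered that the Galois group of a polynomial $f$
of degree $n\ge 5$ may determine the endomorphism ring of the jacobian
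$J(C_f)$ of the curve
$$C_f: y^2=f(x).$$
In characteristic $0$ one has $\End(J(C_f))=\Z$ whenever $\Gal(f)$ is
symmetric or alternating. He later reached the same conclusion for
several series of doubly transitive groups, among them $\PSL_2(2^m)$,
the Suzuki groups \cite{Z2} and the unitary groups
${\mathbf U}_3(2^m)$ \cite{Z3}. For some other groups there are
restrictions on the endomorphism ring that stop short of determining it
\cite{EZ}, \cite{Goodman}.

The natural class of groups for this problem is that of all
{\sl primitive} groups, since a composite polynomial usually gives a
curve that covers a curve of smaller positive genus. Some solvable
primitive groups do allow extra endomorphisms, as one sees from $x^p-a$
and from the curves of \cite{TTV} and \cite{Mestre}. One may still hope
that in large degree every nonsolvable primitive group forces
$\End(J(C_f))=\Z$.

In this paper we show that this is false, already over $\Q$, and we
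prove a sharp substitute that holds for all primitive groups. Suppose
$\Gal(f)$ is primitive, $n>36$, and at a single place of residue
characteristic $\ne2$ the reduction of $f$ has $s\ge1$ double roots, the
other roots being simple. If
$$s<\sqrt n$$
then $\End(J(C_f))=\Z$ and the $2$-adic Galois image contains an open
subgroup of the symplectic group. This holds in every characteristic
$\ne 2$, with no supersingular exception. Over number fields it yields
the Hodge, Tate and Mumford--Tate conjectures for all powers of
$J(C_f)$. For $s=\sqrt n$ the statement fails in infinitely many
degrees. For most primitive groups, including all doubly transitive
ones, $\sqrt n$ may be replaced by $n/6$. We do not obtain a list of the
primitive groups that force $\End(J(C_f))=\Z$ without any local
hypothesis; that problem is left open.

The closest earlier result is Hall's open image theorem \cite{Hall}
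(see also \cite{AGP}). It concerns toric dimension one, which is our
case $s=1$, and it assumes that the endomorphism ring is $\Z$. Yelton
\cite{Yelton} used powers of transvections, coming from primes at which
two roots meet, to bound the index of $2$-adic images.

The idea of our proof is to divide the logarithm of the local monodromy
by the largest possible power of $2$. The exponential of the result acts
on the points of order $2$ as a permutation of the roots. This
permutation need not belong to $\Gal(f)$, but it commutes with all
endomorphisms. Once it is adjoined to $\Gal(f)$, the bounds of Liebeck
and Saxl \cite{LS} for minimal degrees of primitive groups apply. The
counterexamples are built from trinomials. The coverings of genus zero
behind them are known from the work on monodromy groups of rational
functions \cite{GS}, \cite{NZ}.

\section{Main results}
\label{mainr}

Let $K$ be a field of characteristic $\ne2$, with algebraic closure
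$K_a$ and absolute Galois group $\Gal(K)$. Let $f\in K[x]$ be separable
of degree $n\ge5$, let $\R\subset K_a$ be its set of roots, and regard
$\Gal(f)$ as a subgroup of $\Perm(\R)$. We put
$$J=J(C_f),\qquad g=\dim(J)=\lfloor (n-1)/2\rfloor .$$
We denote by $\End(J)$ the ring of $K_a$-endomorphisms, by $J_2$ the
kernel of multiplication by $2$ in $J(K_a)$, and by $T=T_2(J)$ the
$2$-adic Tate module with its Weil pairing. Let us say that $J$ has
{\sl full monodromy} if the image of $\Gal(K)$ in $\Aut(T)$ contains an
open subgroup of $\Sp(T)$.

\begin{defn}
\label{nodal}
Let $v$ be a discrete valuation of $K$ with value group $\Z$ and residue
characteristic $\ne2$. We call $v$ {\sl nodal for $f$ with $s$ nodes} if
$f$ has $v$-integral coefficients, its leading coefficient is a unit,
and its reduction has $s\ge1$ double roots and $n-2s\ge1$ simple roots.

Extend such a $v$ to $K_a$. Let $\{\alpha_i,\beta_i\}$, $1\le i\le s$,
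be the pairs of roots of $f$ with equal reductions. The numbers
$d_i=2v(\alpha_i-\beta_i)$ are positive integers (see \S\ref{inertia}).
Let $2^a$ be the largest power of $2$ dividing all of them, and put
$$\sigma_v=\prod_{i=1}^s(\alpha_i\ \beta_i)^{d_i/2^a}\in\Perm(\R).$$
\end{defn}

Thus $\sigma_v$ has order $2$, moves at most $2s$ roots and fixes at
least one. Another extension of $v$ replaces it by a
$\Gal(f)$-conjugate. If $a=0$ then $\sigma_v$ generates the inertia
subgroup of $\Gal(f)$. If $a>0$ then $v$ is unramified in $K(\R)$, and
$\sigma_v$ need not lie in $\Gal(f)$.

\begin{thm}
\label{main1}
Suppose that $f$ has at least one nodal valuation. Let
$G^+\subset\Perm(\R)$ be generated by $\Gal(f)$ and the permutations
$\sigma_v$ for all nodal $v$.
\begin{enumerate}
\item[(i)] Each $\sigma_v$, acting on $J_2$, commutes with $\End(J)$.
\item[(ii)] If $G^+$ contains the alternating group $\Alt(\R)$ then $J$
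has full monodromy and $\End(J)=\Z$.
\end{enumerate}
\end{thm}

By a {\sl Cameron group} we mean $\Sm\wr{\mathbf S}_r$ in its product
action on $r$-tuples of $k$-element subsets of $\{1,\dots,m\}$, where
$m\ge5$, $1\le k\le m/2$ and $(k,r)\ne(1,1)$. It has degree
$\binom mk^r$ and is not doubly transitive.

\begin{thm}
\label{main2}
Suppose that $\Gal(f)$ is primitive and that $f$ has a nodal valuation
with $s$ nodes. Assume one of the following:
\begin{enumerate}
\item[(i)] $n>36$ and $s<\sqrt n$;
\item[(ii)] $s<n/6$, and $\Gal(f)$ lies in no Cameron subgroup of
$\Perm(\R)$.
\end{enumerate}
Then $J$ has full monodromy and $\End(J)=\Z$.
\end{thm}

\begin{cor}
\label{MT}
Under the assumptions of Theorem \ref{main2}, let $K\subset{\mathbf C}$
be a number field. Then the Mumford--Tate group of $J$ and its
$\ell$-adic algebraic monodromy groups, for all $\ell$, are $\GSp_{2g}$.
The Hodge, Tate and Mumford--Tate conjectures hold for all powers of
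$J$.
\end{cor}

\begin{thm}
\label{main3}
Let $m\ge5$ be an integer. Define a primitive group $G$ of degree $n$
and an integer $s$ as follows:
$$
\begin{array}{llll}
m \text{ even}: & G=\Sm \text{ on $2$-element subsets},
 & n=m(m-1)/2, & s=m-2;\\
m \text{ odd}: & G=\Sm\wr{\mathbf S}_2 \text{ in product action},
 & n=m^2, & s=m.
\end{array}
$$
Then there is a polynomial $f\in\Q[x]$ of degree $n$ such that
$\Gal(f)=G$, some odd prime is nodal for $f$ with $s$ nodes, and
$J(C_f)$ is not simple over $\Q$.
\end{thm}

Odd $m\ge7$ show that the bound in Theorem \ref{main2}(i) is sharp.
Large $m$ of either parity show that Cameron groups must be excluded in
(ii).

Theorems \ref{main1}, \ref{main2} and Corollary \ref{MT} are proved in
\S\ref{proofs}, and Theorem \ref{main3} in \S\ref{trinomials}.

\section{Permutation groups, permutation modules and involutions}
\label{permute}

Let $B$ be a set with $n\ge5$ elements and let
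$g=\lfloor(n-1)/2\rfloor$. The subsets of $B$ of even cardinality form
an $\F_2$-vector space under symmetric difference. We write $Q_B$ for
this space if $n$ is odd, and for its quotient by $\{\emptyset,B\}$ if
$n$ is even. It is a $\Perm(B)$-module of dimension $2g$, with the
invariant nondegenerate alternating form
$$\langle S,S'\rangle=\#(S\cap S')\bmod 2 .$$
The $\Gal(K)$-module $J_2$ is canonically isomorphic to $Q_{\R}$
(\cite{Z2}, Th.~5.1). In this way the whole of $\Perm(\R)$ acts on
$J_2$.

For distinct $a,b\in B$ define $t_{ab}\in\End_{\F_2}(Q_B)$ by
$$t_{ab}(S)=\langle S,\{a,b\}\rangle\,\{a,b\}.$$
The transposition $(a\ b)$ acts as $1+t_{ab}$, and $t_{ab}t_{cd}=0$ if
the two pairs are disjoint. Hence a product $\sigma$ of disjoint
transpositions $(a_i\ b_i)$ satisfies
\begin{equation}
\label{sum}
\sigma-1=\sum_i t_{a_ib_i}.
\end{equation}

\begin{lem}
\label{span}
Let $\sigma\in\Perm(B)$ have order $2$ and at least one fixed point. Let
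$W\subset\End_{\F_2}(Q_B)$ be a subspace that contains $\sigma-1$ and is
stable under conjugation by $\Alt(B)$. Then
$$\dim_{\F_2}(W)\ge 2g^2+g-1 .$$
\end{lem}

\begin{proof}
Suppose that $\sigma$ interchanges $a,b$ and fixes $c$. Conjugation by
the $3$-cycle $(a\ b\ c)$ replaces the factor $(a\ b)$ of $\sigma$ by
$(b\ c)$ and does not change the other factors. By \eqref{sum},
$t_{ab}+t_{bc}\in W$. Since $\Alt(B)$ is triply transitive, this holds
for all triples of distinct elements $a,b,c$. Any two $2$-element
subsets of $B$ are joined by a chain of such subsets in which neighbours
meet. So all the $t_{ab}$ are congruent modulo $W$.

It remains to find $2g^2+g$ linearly independent operators among the
$t_{ab}$. Choose distinct $b_0,\dots,b_{2g}\in B$. The elements
$e_i=\{b_0,b_i\}$, $1\le i\le 2g$, form a basis of $Q_B$. If we use the
form to identify $\End_{\F_2}(Q_B)$ with $Q_B\otimes Q_B$, then
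$$t_{b_0b_i}=e_i\otimes e_i,\qquad
t_{b_ib_j}=(e_i+e_j)\otimes(e_i+e_j)\quad(1\le i<j\le 2g).$$
These $2g+\binom{2g}{2}=2g^2+g$ tensors are linearly independent.
\end{proof}

The {\sl minimal degree} $\mu(G)$ of a permutation group $G$ is the
least number of points moved by a nontrivial element of $G$. We need the
following result, which rests on the classification of finite simple
groups.

\begin{thm}[\cite{LS}, Th.~2]
\label{LSthm}
Let $G\subset\Perm(B)$ be primitive with $\mu(G)<n/3$. Then either $G$
contains $\Alt(B)$ or $G$ lies in a Cameron subgroup of $\Perm(B)$.
\end{thm}

\begin{lem}
\label{cameron}
A Cameron group of degree $n>36$ has minimal degree at least $2\sqrt n$.
\end{lem}

\begin{proof}
Put $N=\binom mk$, so that $n=N^r$. Let $h\in\Sm$ satisfy $h(a)=b\ne a$.
Then $h$ moves every $k$-element subset that contains exactly one of
$a,b$. So the proportion of $k$-element subsets moved by $h$ is at least
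$$\rho=\frac{2}{N}\binom{m-2}{k-1}=\frac{2k(m-k)}{m(m-1)}\ge\frac2m .$$

Suppose $r\ge2$. Then $m\le N\le\sqrt n$. A nontrivial element of
$\Sm^r$ moves at least $\rho n\ge 2n/m\ge2\sqrt n$ points. An element
outside $\Sm^r$ fixes at most $n/N$ points, because one coordinate of a
fixed point is determined by another. So it moves at least
$4n/5>2\sqrt n$ points.

Suppose $r=1$. Then $k\ge2$, so $n\ge m(m-1)/2$ and $k(m-k)\ge2(m-2)$.
Also $m\ge6$, since $n>36$. Therefore
$$(\rho n)^2\ge \frac{8(m-2)^2}{m(m-1)}\,n\ge4n .\qedhere$$
\end{proof}

\section{Inertia at a nodal valuation}
\label{inertia}

Put $V=T\otimes\Q_2$. The image $\Gamma$ of $\Gal(K)$ in $\Aut(T)$ is a
compact $2$-adic Lie group of symplectic similitudes. We write
$$\g=\mathrm{Lie}(\Gamma)\cap\spl(V).$$
This is a Lie subalgebra of $\spl(V)$, normalized by $\Gamma$. Every
endomorphism of $J$ is defined over a finite separable extension of $K$,
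so it commutes with an open subgroup of $\Gamma$ and hence with $\g$.

\begin{thm}
\label{log}
Let $v$ be nodal for $f$. Then there is an element
$M\in\g\cap\End_{\Z_2}(T)$ such that $M^2=0$ and $1+M$ acts on
$T/2T=Q_{\R}$ as $\sigma_v$.
\end{thm}

\begin{proof}
Let $O$ be the completion of the strict henselization of the valuation
ring of $v$, and let $L$ be its field of fractions. Embed $K_a$ in an
algebraic closure of $L$ compatibly with the chosen extension of $v$.
The residue characteristic is not $2$, so the roots of the reduction of
$f$ lie in the separably closed residue field of $O$. By Hensel's lemma,
$$f(x)=h(x)\prod_{i=1}^s\bigl((x-a_i)^2-b_i\bigr),$$
where $h\in O[x]$ has unit leading coefficient, $a_i\in O$, the $b_i$
are nonzero elements of the maximal ideal, and $h(x)\prod_i(x-a_i)$ has
separable reduction. We may number the factors so that
$\{\alpha_i,\beta_i\}=\{a_i\pm\sqrt{b_i}\}$. Then $d_i=v(b_i)$.

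Let us make the $b_i$ into independent variables. The ring
$A=O[[z_1,\dots,z_s]]$ is regular and strictly henselian. The equation
$$y^2=h(x)\prod_{i=1}^s\bigl((x-a_i)^2-z_i\bigr),$$
completed at infinity in the usual way, defines a proper semistable
curve over $A$. It is smooth over
$$U=\Spec\, A[1/(z_1\cdots z_s)],$$
and $C_f\otimes L$ is its fibre at the $L$-point $z_i=b_i$ of $U$.
Therefore the action of $\Gal(L)$ on $T$ factors through $\pi_1(U)$.

Over the generic point of the divisor $z_i=0$ the fibre has exactly one
node, and the total space is regular there. Fix a generator of
$\Z_2(1)$. By the Picard--Lefschetz formula (\cite{SGA7}, Exp.~XV), the
inertia group of this divisor acts on $T$ through its tame quotient
$\Z_2(1)$, and the generator acts as
$$\tau_i=1+N_i,\qquad N_i(w)=\pm\langle w,c_i\rangle c_i,$$
where $c_i\in T$ is a vanishing cycle. In particular all ramification
indices are powers of $2$, hence invertible in $A$. By Abhyankar's lemma
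(\cite{SGA1}, Exp.~XIII, \S5), $\pi_1(U)$ acts on $T$ through the Galois
group $\Z_2(1)^s$ of the tower obtained by adjoining all $2$-power roots
of $z_1,\dots,z_s$, and the generator of the $i$th factor acts as
$\tau_i$.

This has three consequences. First, the $N_i$ commute. If
$\langle c_i,c_j\rangle$ were nonzero, then the equal operators $N_iN_j$
and $N_jN_i$ would have the images $\Q_2c_i$ and $\Q_2c_j$ on $V$, and
these lines would be distinct. Hence $N_iN_j=0$ for all $i,j$. Second,
the generator of the $i$th factor interchanges $a_i\pm\sqrt{z_i}$ and
fixes all other roots. So $\tau_i$ acts on $Q_{\R}$ as the transposition
$(\alpha_i\ \beta_i)$. Third, every unit of $O$ has all its $2$-power
roots in $O$. So if $\chi:\Gal(L)\to\Z_2(1)=\Z_2$ is the (surjective)
tame character, then $\gamma\in\Gal(L)$ acts on $T$ as
$$\prod_i\tau_i^{\,d_i\chi(\gamma)}=1+\chi(\gamma)\sum_i d_iN_i .$$

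It follows that $\sum_i d_iN_i\in\g$. Put
$$M=\sum_i 2^{-a}d_iN_i ,$$
with $a$ as in Definition \ref{nodal}. Then
$M\in\g\cap\End_{\Z_2}(T)$ and $M^2=0$. Finally,
$1+M=\prod_i\tau_i^{d_i/2^a}$ reduces to $\sigma_v$.
\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}
\label{proofs}

\begin{proof}[Proof of Theorem \ref{main1}]
For each nodal $v$ let $M_v$ be the operator of Theorem \ref{log}. It
lies in $\g$, so it commutes with $\End(J)$. Reducing modulo $2$, we get
(i).

To prove (ii), consider the lattice $\Lambda=\g\cap\End_{\Z_2}(T)$. It
is a direct summand of the $\Z_2$-module $\End_{\Z_2}(T)$. So
$W=\Lambda/2\Lambda$ is a subspace of $\End_{\F_2}(Q_{\R})$, and
$$\dim_{\F_2}(W)=\dim_{\Q_2}(\g).$$
The group $\Gamma$ normalizes $\Lambda$, so $\Gal(f)$ normalizes $W$.
Conjugation by $1+M_v=\exp(M_v)$ is the operator
$\exp(\mathrm{ad}\,M_v)$, which preserves $\g$ because $M_v\in\g$. It
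also preserves $\End_{\Z_2}(T)$, because $1+M_v\in\Aut(T)$. Hence
$\sigma_v$ normalizes $W$. Thus $W$ is stable under $G^+$, and in
particular under $\Alt(\R)$.

The space $W$ contains $\sigma_v-1$, which is the reduction of $M_v$. By
Lemma \ref{span},
$$\dim_{\Q_2}(\g)\ge2g^2+g-1=\dim_{\Q_2}(\spl(V))-1 .$$
By a classical theorem of Lie, $\mathfrak{sl}_2$ is the only
finite-dimensional simple Lie algebra over an algebraically closed field
of characteristic $0$ that has a subalgebra of codimension one. Since
$g\ge2$, we conclude that $\g=\spl(V)$. This means that $J$ has full
monodromy.

The ring $\End(J)\otimes\Z_2$ embeds in the centralizer of $\g$ in
$\End_{\Z_2}(T)$, which is $\Z_2$. Therefore $\End(J)=\Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The group $G^+$ is primitive, because it contains $\Gal(f)$. It also
contains $\sigma_v$, so $\mu(G^+)\le2s$. In both cases $2s<n/3$.

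The group $G^+$ lies in no Cameron group. In case (i) this follows from
Lemma \ref{cameron}, since $2s<2\sqrt n$. In case (ii) it follows from
the assumption on $\Gal(f)$. By Theorem \ref{LSthm}, $G^+$ contains
$\Alt(\R)$, and Theorem \ref{main1}(ii) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{MT}]
The Zariski closure of $\Gamma$ contains $\Sp(V)$, and its multiplier is
the cyclotomic character, which has infinite image. So this closure is
$\GSp(V)$. By Deligne's theorem \cite{Deligne} it is contained in the
Mumford--Tate group of $J$ extended to $\Q_2$. Hence the Mumford--Tate
group is $\GSp_{2g}$, and the Mumford--Tate conjecture holds for
$\ell=2$. By \cite{LP}, Th.~4.3, it then holds for every $\ell$.

The tensor invariants of the symplectic group are generated by those of
degree $2$. So the Hodge classes and the Tate classes on every power of
$J$ are polynomials in Hodge classes of degree $2$, and these are
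divisor classes.
\end{proof}

\section{Trinomials and proof of Theorem \ref{main3}}
\label{trinomials}

Fix $m\ge5$, and let $G,n,s$ be as in Theorem \ref{main3}. Put
$$\varepsilon=(-1)^m,\qquad u(X)=X^m-X^{m-1},\qquad
P=\begin{cases}u&\text{if $m$ is even},\\
u^2&\text{if $m$ is odd}.\end{cases}$$
In both cases $\deg(P)$ is even. Consider the rational functions
$$\xi(\lambda)=\frac{\lambda^{m-1}-\varepsilon}{\lambda^m-\varepsilon},
\qquad x(\lambda)=\frac{\lambda}{(1+\lambda)^2}.$$
Direct substitution gives
\begin{equation}
\label{identities}
\xi(1/\lambda)=\lambda\,\xi(\lambda),\qquad
u(\lambda\,\xi(\lambda))=\varepsilon\,u(\xi(\lambda)).
\end{equation}
The poles of $\xi$ are simple. They are the roots of
$\lambda^m=\varepsilon$ other than $1$, and they include $-1$. Thus
$\xi$ has degree $m-1$ if $m$ is even and degree $m$ if $m$ is odd. In
both cases $P(\xi(\lambda))$ has degree $2n$.

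By \eqref{identities}, $P(\xi(\lambda))$ is invariant under
$\lambda\mapsto1/\lambda$. The field of such invariants is generated by
$x(\lambda)$. Hence
$$P(\xi(\lambda))=\varphi(x(\lambda))$$
for some $\varphi\in\Q(x)$ of degree $n$. The map
$\lambda\mapsto x(\lambda)$ ramifies only at $\lambda=\pm1$, and
$x(-1)=\infty$. So $\varphi$ has a pole at $\infty$, and each of its
finite poles has the even order $\deg(P)$. We may therefore write
$\varphi=F/H^2$ with coprime $F,H\in\Q[x]$ and $\deg(F)=n>2\deg(H)$. Put
$$f_t(x)=F(x)-tH(x)^2 .$$

\begin{lem}
\label{roots}
Let $t$ be a nonzero element of a field of characteristic $0$ such that
$P(X)-t$ is separable. Then $f_t$ is separable, and
$$\{a,b\}\mapsto \frac{ab}{(a+b)^2}$$
is a bijection from the set of unordered pairs of distinct roots of
$P(X)-t$ satisfying $u(b)=\varepsilon u(a)$ onto the set of roots of
$f_t$.
\end{lem}

\begin{proof}
There are exactly $2n$ ordered pairs $(a,b)$ of this kind, and $a,b$ are
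nonzero. Put $\lambda=b/a\ne1$. The relation $u(b)=\varepsilon u(a)$
says that
$$a(\lambda^m-\varepsilon)=\lambda^{m-1}-\varepsilon .$$
If $\lambda^m=\varepsilon$ then also $\lambda^{m-1}=\varepsilon$, which
forces $\lambda=1$. So $\lambda^m\ne\varepsilon$; in particular
$\lambda\ne-1$, and $a=\xi(\lambda)$. Thus $\lambda$ determines the pair
$(a,b)$, and $x(\lambda)=ab/(a+b)^2$ is a root of $f_t$.

Since $x(\lambda)$ determines $\{\lambda,1/\lambda\}$, it determines
$\{a,b\}$. We have found $n$ distinct roots of $f_t$, and these are all
of them.
\end{proof}

\begin{lem}
\label{galois}
For transcendental $t$, the Galois group of $f_t$ over $\Q(t)$ is the
permutation group $G$. If $t_0=P((m-1)/m)$ then $f_{t_0}$ has $s$ double
roots and $n-2s$ simple roots.
\end{lem}

\begin{proof}
The finite critical values of $u$ are $0$ and $c=u((m-1)/m)\ne0$. The
local monodromies of $u$ over $\infty$, $0$ and $c$ are an $m$-cycle, an
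$(m-1)$-cycle and a transposition. So the geometric monodromy group of
$u$ is doubly transitive and contains a transposition; hence it is
$\Sm$. For even $m$ this shows that $P(X)-t$ has Galois group $\Sm$.

For odd $m$ put $w=\sqrt t$, so that $P-t=(u-w)(u+w)$. The Galois group
of $P-t$ over $\Q(w)$ is a subgroup of $\Sm\times\Sm$ that maps onto
each factor. Inertia at $w=c$ and at $w=-c$ provides a transposition in
each factor separately. So this group is $\Sm\times\Sm$, and the Galois
group over $\Q(t)$ is $\Sm\wr{\mathbf S}_2$. In both cases Lemma
\ref{roots} gives the first assertion.

The polynomial $P(X)-t_0$ has one double root, and its other roots are
simple. So inertia at $t=t_0$ acts on the roots of $P(X)-t$ as a
transposition. By Lemma \ref{roots} it acts on the roots of $f_t$ as a
product of $s$ disjoint transpositions. These cycle lengths are the
ramification indices of $\varphi$ over $t_0$. Since
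$\varphi(\infty)=\infty$, they are the multiplicities of the roots of
$f_{t_0}$.
\end{proof}

\begin{lem}
\label{split}
Let $t\in\Q$ be nonzero, with $P(X)-t$ separable. Then $J(C_{f_t})$ is
not simple over $\Q$.
\end{lem}

\begin{proof}
Consider the smooth projective curves over $\Q$
$$C: y^2=\varphi(x)-t,\qquad D: y^2=P(X)-t,\qquad
Y: y^2=P(\xi(\lambda))-t .$$
They are geometrically irreducible, because each right-hand side has a
simple zero. Clearly $C\cong C_{f_t}$. We have morphisms
$$\pi:Y\to C,\ (\lambda,y)\mapsto(x(\lambda),y),\qquad
\psi:Y\to D,\ (\lambda,y)\mapsto(\xi(\lambda),y),$$
and $\pi$ is the quotient by the involution
$\iota:(\lambda,y)\mapsto(1/\lambda,y)$.

The differential $\omega=dX/y$ is regular on $D$. By \eqref{identities},
$$\psi^*\omega+\iota^*\psi^*\omega=
\frac{d\bigl((1+\lambda)\,\xi(\lambda)\bigr)}{y}.$$
This is not zero, since $\xi$ has poles other than $-1$. So the trace of
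$\psi^*\omega$ with respect to $\pi$ does not vanish. Therefore the
homomorphism $\psi_*\pi^*:J(C)\to J(D)$ is nonzero. On the other hand,
$$\dim(J(D))=\frac{\deg(P)}2-1\le m-1<
\Bigl\lfloor\frac{n-1}2\Bigr\rfloor=\dim(J(C)).$$
Hence the identity component of its kernel is a nonzero proper abelian
subvariety of $J(C)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Choose an odd prime $p$ such that $F$, $H$ and $t_0$ are $p$-integral,
the leading coefficient of $F$ is a $p$-adic unit, and the distinct
roots of $f_{t_0}$ remain distinct modulo $p$. All but finitely many
primes have these properties.

By Lemma \ref{galois} and Hilbert's irreducibility theorem, there are
infinitely many integers $z$ such that $t=t_0+pz$ is nonzero, $P(X)-t$
is separable and $\Gal(f_t)=G$. For such $t$ put $f=f_t$. Then
$f\equiv f_{t_0}\bmod p$, so $p$ is nodal for $f$ with $s$ nodes by
Lemma \ref{galois}. By Lemma \ref{split}, $J(C_f)$ is not simple over
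$\Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGP} S. Arias-de-Reyna, W. Gajda, S. Petersen, {\em Big
monodromy theorem for abelian varieties over finitely generated fields}.
J. Pure Appl. Algebra {\bf 217} (2013), 218--229.

\bibitem{Deligne} P. Deligne, {\em Hodge cycles on abelian varieties}.
In: Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math.
{\bf 900}, Springer-Verlag, 1982.

\bibitem{SGA7} P. Deligne, N. Katz, Groupes de monodromie en
g\'eom\'etrie alg\'ebrique (SGA 7 II). Lecture Notes in Math. {\bf 340},
Springer-Verlag, 1973.

\bibitem{EZ} A. Elkin, Yu. G. Zarhin, {\em Endomorphism algebras of
hyperelliptic jacobians and finite projective lines}. J. Ramanujan Math.
Soc. {\bf 21} (2006), 169--187.

\bibitem{Goodman} P. Goodman, {\em Restrictions on endomorphism rings of
jacobians and their minimal fields of definition}. Trans. Amer. Math.
Soc. {\bf 374} (2021).

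\bibitem{SGA1} A. Grothendieck, Rev\^etements \'etales et groupe
fondamental (SGA 1). Lecture Notes in Math. {\bf 224}, Springer-Verlag,
1971.

\bibitem{GS} R. M. Guralnick, J. Shareshian, {\em Symmetric and
alternating groups as monodromy groups of Riemann surfaces} I. Mem.
Amer. Math. Soc. {\bf 189} (2007).

\bibitem{Hall} C. Hall, {\em An open-image theorem for a general class
of abelian varieties} (with an appendix by E. Kowalski). Bull. London
Math. Soc. {\bf 43} (2011), 703--711.

\bibitem{LP} M. Larsen, R. Pink, {\em Abelian varieties, $\ell$-adic
representations, and $\ell$-independence}. Math. Ann. {\bf 302} (1995),
561--579.

\bibitem{LS} M. W. Liebeck, J. Saxl, {\em Minimal degrees of primitive
permutation groups, with an application to monodromy groups of covers of
Riemann surfaces}. Proc. London Math. Soc. (3) {\bf 63} (1991),
266--314.

\bibitem{Mestre} J.-F. Mestre, {\em Familles de courbes hyperelliptiques
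\`a multiplications r\'eelles}. In: Arithmetic algebraic geometry,
Progress in Math. {\bf 89}, pp. 193--208, Birkh\"auser, 1991.

\bibitem{NZ} D. Neftin, M. E. Zieve, {\em Monodromy groups of
indecomposable coverings of bounded genus}. Preprint, 2024.

\bibitem{TTV} W. Tautz, J. Top, A. Verberkmoes, {\em Explicit
hyperelliptic curves with real multiplication and permutation
polynomials}. Canad. J. Math. {\bf 43} (1991), 1055--1064.

\bibitem{Yelton} J. Yelton, {\em Boundedness results for $2$-adic Galois
images associated to hyperelliptic Jacobians}. Math. Nachr. {\bf 294}
(2021).

\bibitem{Z1} Yu. G. Zarhin, {\em Hyperelliptic jacobians without complex
multiplication}. Math. Res. Letters {\bf 7} (2000), 123--132.

\bibitem{Z2} Yu. G. Zarhin, {\em Hyperelliptic jacobians and modular
representations}. In: Moduli of abelian varieties, Progress in Math.
{\bf 195}, pp. 473--490, Birkh\"auser, 2001.

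\bibitem{Z3} Yu. G. Zarhin, {\em Hyperelliptic jacobians and
${\mathbf U}_3(2^m)$}. arXiv preprint, March 2001.

\end{thebibliography}
\end{document}
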